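# The antiferromagnetic boundary of the XXZ chain in homogeneous and strong staggered magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary of the antiferromagnetic phase of the XXZ chain with anisotropy $\Delta\ge0$ is located rigorously for a strong staggered field $h_s$. Let $h_F=\sqrt{1+h_s^2}-\Delta$ be the saturation value of the homogeneous field $h$. The boundary is controlled by the variable $x=h_Fh_s^3$. For large $x$ the ground state is unique and gapped on almost the whole interval $|h|<h_F$. In particular, the massless window at $h=0$ has width at most of order $h_s^{-3}$ in $\Delta$. For small $x$ the zero-magnetization plateau collapses, and the magnetization per site is asymptotically $h/(2h_s\sqrt{h_F^2-h^2})$. As $h_s\to\infty$, the plateau fills the interval below saturation if and only if $x\to\infty$.

## 1. Introduction

The spin-1/2 XXZ chain is a standard testing ground for one-dimensional quantum criticality, because the Bethe ansatz solves it in any homogeneous field [1]. A staggered field removes this solvability. Den Nijs [2] predicted that the anisotropy decides whether a weak staggered field opens a gap. Alcaraz and Malvezzi [3] then mapped the phase diagram of

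$$
H=-\frac12\sum_{i=1}^M\Big[\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\Delta\sigma_i^z\sigma_{i+1}^z+2\big(h+(-1)^ih_s\big)\sigma_i^z\Big] \tag{1}
$$

on a ring with an even number $M$ of sites. We take $h_s>0$. They found a saturated ferromagnet, a gapped antiferromagnet of zero magnetization, and a massless phase between the two. Saturation occurs at

$$
h_F=\sqrt{1+h_s^2}-\Delta , \tag{2}
$$

and on the line $h=h_F=0$ the ground states are known explicitly [3–5].

The antiferromagnetic boundary is much less well understood. It is $|h|=h_s$ at $\Delta=0$, and for $\Delta>0$ it has been estimated from finite chains [3,6]. Recent DMRG data of Zhang and Song [5] show that the massless window narrows as $h_s$ grows, but give no law for its width.

The available rigorous results do not come close to this window. The Mott gap of Ref. [7] concerns $\Delta=0$. Lee–Yang theorems give a gap for $\Delta\le-1$ [8] and for certain classes of interacting fermions [9]. Those bounds do not depend on the coupling strength, whereas for $\Delta>0$ the gap must close as $\Delta$ grows. Expansions about a classical Hamiltonian [10,11] give a gap when $h_F$ is large compared with $1/h_s$, and we see no way to take them further directly.

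In this paper we prove a gap down to $h_F$ of order $h_s^{-3}$, and we prove that the antiferromagnetic plateau collapses below this scale. The difficulty is that the gap is then of order $h_s^{-3}$, while the interaction has norm of order $h_s$. We expand about a product ground state of the ferromagnetic line, and we cut the strong bonds by slowly rotating auxiliary qubits.

The closest precedent for this step is due to Del Vecchio, Fröhlich and Pizzo [12], who rotate one-particle modes across the cuts of a free fermion chain. Our reference Hamiltonian is strongly interacting, so the rotation has to act on many-body states. It combines nested projections, as used for particle systems [13], with the two-by-two rotation familiar from relative index theory [14].

Section 2 introduces the variables and a stability criterion. Section 3 contains the results and their proofs, first for bounded $\Delta$ and then for large $\Delta$. Section 4 describes the resulting phase diagram and what remains open.

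## 2. Defect variables and a stability criterion

The magnetization $S_z=\frac12\sum_i\sigma_i^z=n$ is conserved. The gap $G$ is the difference between the two lowest eigenvalues, counted with multiplicity. The letter $C$ denotes absolute constants, and $C_\varepsilon$ denotes constants that depend only on $\varepsilon$.

At site $i$, let $|0\rangle$ be the Néel orientation $\sigma_i^z=(-1)^i$ and let $|1\rangle$ be the opposite one, which we call a defect. Put $b_i=|0\rangle\langle1|$ and $a_i=b_i^\dagger b_i$, so that $S_z=-\sum_i(-1)^ia_i$. For $\Delta>1$ define $q>1$, $m$ and $m_i$ by

$$
\Delta=\tfrac12(q+q^{-1}),\qquad m=h_s-\sqrt{\Delta^2-1},\qquad m_i=m+(-1)^ih .
$$

On the bond $j=(j,j+1)$ set

$$
D_j=q^{-1/2}(1-a_j)(1-a_{j+1})-q^{1/2}b_jb_{j+1},\qquad k_j=D_j^\dagger D_j .
$$

Substituting $\sigma_i^z=(-1)^i(1-2a_i)$ in (1) gives

$$
\tilde H:=H+M\big(\tfrac12\Delta+m\big)=\sum_jk_j+2\sum_im_ia_i . \tag{3}
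$$

When $h_F>0$, the mean value theorem applied to $\sqrt{1+t^2}$ gives

$$
\frac{q^2-1}{q^2+1}\,m\le h_F\le m . \tag{4}
$$

Let $\omega_\theta$ be the unit vector proportional to $|0\rangle+(e^\theta/q)^{1/2}|1\rangle$. Every $D_j$ annihilates the product state with $\omega_\theta$ on odd sites and $\omega_{-\theta}$ on even sites. These are the factorized ground states of Refs. [4,5]. We write $\omega=\omega_0$; its defect density is $p=1/(1+q)$.

We need a variant of Yarotsky's stability theorem [11], in which neighbouring blocks may be coupled with arbitrary strength when a qubit between them is excited. The proof follows Refs. [10,11].

Consider a ring of $L\ge3$ finite-dimensional blocks $\beta$ with unit vectors $\Omega_\beta$. On each cut $c$ between consecutive blocks place a qubit, with $\tau_c=|1\rangle\langle1|$. Let

$$
H^*=\sum_\beta A_\beta+\sum_c\tau_cB_c ,
$$

where $A_\beta$ acts on block $\beta$ and the Hermitian operator $B_c$ acts on the two blocks next to $c$. Assume

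$$
A_\beta\Omega_\beta=0,\qquad A_\beta\ge1-|\Omega_\beta\rangle\langle\Omega_\beta|,\qquad H^*\ge\sum_c\tau_c . \tag{5}
$$

**Lemma 1.** *There are absolute constants $\alpha_0,\gamma_0\in(0,1)$ with the following property. Let $\phi_c$ be Hermitian operators acting on qubit $c$ and its two blocks. Suppose that*

$$
\pm\phi_c\le\alpha_0(H_c^*+1)
$$

*for some operators $H_c^*\ge0$ with $\sum_cH_c^*\le H^*$. Then $H^*+\sum_c\phi_c$ has a unique ground state and a gap of at least $\gamma_0$.*

*Proof.* Fix a large $T$ and put $\alpha_0=e^{-T}/4$. By inclusion and exclusion, $\mathcal K=\exp[-T(H^*+\sum_c\phi_c)]$ is the sum over sets $I$ of cuts of

$$
\mathcal K_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\exp\Big[-T\Big(H^*+\sum_{c\in I'}\phi_c\Big)\Big].
$$

For each $c\notin I$ the projector $\tau_c$ commutes with $\mathcal K_I$, and we insert $1=\tau_c+(1-\tau_c)$. Call a cut open if it lies in $I$ or carries the factor $\tau_c$. Let $O$ be the set of open cuts.

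Replace $\phi_c$ by $z_c\phi_c$ with $|z_c|\le1/(2\alpha_0)$. The Hermitian part of each Hamiltonian in $\mathcal K_I$ is at least $\frac12H^*-\frac12|I|$. On the range of the inserted projectors this is at least $\frac12(|O\setminus I|-|I|)$. Also, $\mathcal K_I$ vanishes when any $z_c$ with $c\in I$ is zero. The Schwarz lemma in each variable therefore bounds the norm of the term, at $z_c=1$, by

$$
(4\alpha_0e^{T/2})^{|I|}\,e^{-T|O\setminus I|/2}=e^{-T|O|/2}.
$$

The sum over $I\subseteq O$ has norm at most $(2e^{-T/2})^{|O|}$.

This sum factorizes across every closed cut. A block with both of its cuts closed contributes $|\Omega_\beta\rangle\langle\Omega_\beta|$ plus a remainder of norm at most $e^{-T}$.

Regard blocks and qubits as the $2L$ nodes of a ring, with vacuum vectors $\Omega_\beta$ and $|0\rangle$. An arc is either the whole ring or a run of nodes that begins and ends with a block. We have shown that

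$$
\mathcal K=\sum_{\text{disjoint arcs }\mathcal A}\ \bigotimes_{\mathcal A}\mathcal R_{\mathcal A}\otimes(\text{vacuum projector on the other nodes}),\qquad \|\mathcal R_{\mathcal A}\|\le\zeta^{|\mathcal A|},
$$

with $\zeta=(2e^{-T/2})^{1/3}$. The bound on a single $\mathcal R_{\mathcal A}$ follows by taking $O$ to be the set of cuts inside $\mathcal A$, since $\|e^{-TA_\beta}\|=1$.

Insert this expansion into $\operatorname{Tr}\mathcal K^N$. The arcs fill a subset of $\mathbb Z_{2L}\times\mathbb Z_N$, whose connected components $\chi$ we call polymers. The vacuum projectors have rank one, so the trace factorizes into polymer weights $w(\chi)$.

Let $d$ be the largest dimension of a node. Some time slice of $\chi$ has at most $|\chi|/N$ nodes, and the operator on that slice has rank at most $d^{|\chi|/N}$. Hence $|w(\chi)|\le(2\zeta)^{|\chi|}$ once $N\ge\log_2d$.

At most $C^k$ polymers of size $k$ contain a given point. So for large $T$, and for every $\chi$,

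$$
\sum_{\chi'\text{ touching }\chi}|w(\chi')|\,e^{2|\chi'|}\le|\chi| .
$$

Under this condition the Kotecký–Preiss theorem [15] expresses $\log\operatorname{Tr}\mathcal K^N$ as an absolutely convergent sum over clusters. It also bounds by $e^{-k}$ the contribution of clusters of total size at least $k$ through a given point.

Clusters of total size below $N/2$ do not wind in time, and their weights do not depend on $N$. Consequently

$$
\log\operatorname{Tr}\mathcal K^N=Nf+O(LNe^{-N/2})
$$

for some real $f$ independent of $N$. Since $\mathcal K$ is positive, letting $N\to\infty$ shows that $e^f$ is a simple eigenvalue and that all others are at most $e^{f-1/2}$. Take $\gamma_0=1/(2T)$. ∎

## 3. Results for large $h_s$

Assume $\Delta\ge0$ and $h_F>0$, and set

$$
x=h_F\,h_s^3 .
$$

Let $h_c$ be the half-width of the antiferromagnetic plateau. This is the largest $h\ge0$ at which the sector $n=0$ contains a ground state, or zero if there is no such $h$.

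If the fields are shared equally between bonds, each bond of (1) has eigenvalues $-\Delta/2\mp h$ and $\Delta/2\pm\sqrt{1+h_s^2}$. For $h>h_F$ the lowest one belongs to two up spins. Hence $h_c\le h_F$.

The following statements hold for all sufficiently large even $M$. The threshold on $M$ may depend on the parameters, but the constants do not.

**Theorem 1.** *There are absolute constants $C,\gamma>0$ with the following property. If $0<\varepsilon\le1$, $x\ge C\varepsilon^{-10}$ and $|h|\le(1-\varepsilon)h_F$, then the ground state of (1) is unique, lies in the sector $n=0$, and has*

$$
G\ge\gamma\,\varepsilon\,h_F .
$$

**Theorem 2.** *Let $0<\varepsilon<1$, $x\le1$, $h_s\ge C_\varepsilon$ and $|h|\le(1-\varepsilon)h_F$. Then every ground state satisfies*

$$
\left|\,2h_s\frac{\langle S_z\rangle}{M}-\frac{h}{\sqrt{h_F^2-h^2}}\right|\le C_\varepsilon\big(x^{1/8}+h_s^{-1/2}\big).
$$

**Corollary.** *For $h_s\ge C$,*

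$$
\frac{h_c}{h_F}\ge1-Cx^{-1/10},\qquad\text{and}\qquad \frac{h_c}{h_F}\le C\big(x^{1/8}+h_s^{-1/2}\big)\ \text{ if }x\le1 . \tag{6}
$$

*In the limit $h_s\to\infty$, taken after $M\to\infty$, one has $h_c/h_F\to1$ if and only if $x\to\infty$.*

The exponent 3 can be anticipated as follows. A lone defect hops by two sites with an amplitude of order $1/q$ and costs an energy of order $m$. It therefore explores a length $(qm)^{-1/2}$. The state $\omega$ holds about $(mq^3)^{-1/2}$ defects in this length, and that number will be the small parameter.

In proving Theorem 1, note that $h_F\le1+h_s$. The hypothesis on $x$ thus makes $\varepsilon^{5/2}h_s$ as large as we wish, and in particular $h_F\le2h_s$. We treat separately $\Delta\le C_1\varepsilon^{-3/2}$ and $\Delta>C_1\varepsilon^{-3/2}$, where the absolute constant $C_1$ is fixed in Section 3.2.

It is enough to prove uniqueness and the gap. At $h=0$, a spin flip followed by a one-site translation commutes with $H$ and reverses $S_z$, so a unique ground state has $n=0$. Continuity in $h$ then preserves this value.

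### 3.1 Bounded $\Delta$

Let $\Delta\le C_1\varepsilon^{-3/2}$, and measure energies in units of $\varepsilon h_s$. Apply Lemma 1 with single sites as blocks, with

$$
A_i=2\big(h_s+(-1)^ih\big)a_i,\qquad B_c=1,\qquad H_c^*=0,
$$

and with $\phi_c$ the exchange term of (1) on the bond $c$.

Since $h_F\le h_s+1/(2h_s)$, we have $2(h_s-|h|)\ge\varepsilon h_s$, so (5) holds. Also $\|\phi_c\|\le1+\Delta/2\le\alpha_0\varepsilon h_s$. The qubits decouple, and the lemma gives $G\ge\gamma_0\varepsilon h_s\ge\gamma_0\varepsilon h_F/2$.

### 3.2 Large $\Delta$

**Massive phase at large $\Delta$**

Let $\Delta>C_1\varepsilon^{-3/2}$. If $q\ge h_s$, then $mq^3\ge x$ by (4). If $q<h_s$, then $m\ge h_s-q/2\ge q/2$. In both cases we can make

$$
\varepsilon^{-3/2}\big[q^{-1}+(mq^3)^{-1/2}\big] \tag{7}
$$

smaller than any prescribed absolute constant, by choosing $C_1$ and then $C$ large. We now show that this gives $G\ge\gamma_0g$ with $g=\varepsilon m$. By (4), that completes the proof of Theorem 1.

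We have $g\le m_i\le2m$. Let $\nu_i=1-|\omega\rangle\langle\omega|_i$, and rewrite (3) as

$$
\tilde H=\sum_jk_j+2\sum_im_i\nu_i+V,\qquad V=2\sum_im_i(a_i-\nu_i).
$$

In the basis $(\omega,\omega^\perp)$, the matrix $a_i-\nu_i$ has diagonal entries $p,-p$ and off-diagonal entries $\sqrt{p(1-p)}$. With $\delta=\alpha_0/7$ it follows that

$$
\pm(a_i-\nu_i)\le\delta\,\nu_i+\frac{2}{q\delta}. \tag{8}
$$

*Zones and projections.* For a large absolute constant $C_2$, put

$$
R=\Big\lceil C_2\,\varepsilon^{-1/2}\big(1+(qm)^{-1/2}\big)\Big\rceil,\qquad \ell=8R+12 .
$$

Divide the ring into at least three intervals, called zones, with lengths between $\ell$ and $2\ell$. Label each zone so that it contains the sites $-4R-5,\dots,4R+6$, and call its bond $(0,1)$ a cut. The blocks are the intervals between consecutive cuts.

Let $\pi$ be the two-site projector onto the span of $|10\rangle$ and $\omega\otimes\omega$. Both vectors are annihilated by $D_j$. In each zone set $P_0=1$, and for $1\le s\le R+1$ let $P_s$ be the product of:

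- $\pi$ on the ordered pair $(-4s,-4s+1)$;
- $\pi$ on the ordered pair $(4s+1,4s)$;
- $|\omega\rangle\langle\omega|$ on each of the sites $-4s+2,\dots,4s-1$.

These projectors decrease with $s$. Each of them fixes the product of $\omega$'s on the zone, so

$$
1-P_s\le\mathcal N,\qquad \mathcal N=\sum_{i\in\text{zone}}\nu_i . \tag{9}
$$

The projector $P_s$ commutes with every $k_j$ and $\nu_i$, except for those on the four sites carrying $\pi$ and the four bonds joining these pairs to their neighbours. We call these eight terms the edge terms of $P_s$. No term is an edge term for two values of $s$, and the cut bond obeys $k_cP_s=0$ for all $s\ge1$.

The reason for using $\pi$ is the following estimate on the four edge bonds:

$$
\|D_jP_su\|\le\|D_ju\|+4q^{-1/2}\|u\| . \tag{10}
$$

To prove it, note first that the definition of $D_j$ gives

$$
\Big|\,\|D_ju\|-q^{1/2}\|a_ja_{j+1}u\|\,\Big|\le q^{-1/2}\|u\| . \tag{11}
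$$

Next, $\pi=|10\rangle\langle10|+|\eta\rangle\langle\eta|$, where $\eta$ is the normalization of

$$
(1-p)|00\rangle+\sqrt{p(1-p)}\,|01\rangle+p|11\rangle .
$$

The normalizing factor is less than 2. So in $\eta$ the outer site carries a defect with amplitude at most $2p$, and the inner site with amplitude at most $2\sqrt p$.

On an inner edge bond the other site is in the state $\omega$, which gives $\|a_ja_{j+1}P_su\|\le2p\|u\|$. On an outer edge bond we get $\|a_ja_{j+1}P_su\|\le\|a_ja_{j+1}u\|+2p\|u\|$. Combining either bound with (11) and $p<1/q$ proves (10).

*Cutting the bonds.* Attach a qubit to each cut, and let $P_{c,R}$ be the projector $P_R$ of its zone. For $0\le\lambda\le1$ define

$$
\begin{aligned}
\hat H_\lambda&=\sum_{j\text{ not a cut}}k_j+2\sum_im_i\nu_i+\sum_c\big[(1-\tau_c)k_c+g\tau_cP_{c,R}\big]+\lambda V,\\
H^*&=\sum_{j\text{ not a cut}}k_j+2\sum_im_i\nu_i+\sum_c\tau_c\big[k_c+gP_{c,R}\big].
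\end{aligned} \tag{12}
$$

The operator $\hat H_\lambda$ conserves every $\tau_c$, and $\hat H_1=\tilde H$ when all $\tau_c=0$.

The operator $H^*/g$ has the form required by Lemma 1, with $\Omega_\beta$ a product of $\omega$'s. The last condition in (5) follows from (9), because $\mathcal N+\tau_cP_{c,R}\ge\tau_c$ in every zone. Let $H_c^*$ be the sum of the terms of $H^*$ supported in zone $c$ and on its qubit. Then $H_c^*\ge2g\mathcal N$ and $\sum_cH_c^*\le H^*$.

Let $J=|1\rangle\langle0|-|0\rangle\langle1|$ act on the qubit of zone $c$. Define the unitaries

$$
U_c=\exp\Big[\vartheta\sum_{s=1}^R(1-P_s)\otimes J\Big],\qquad U=\prod_cU_c ,
$$

where $R\vartheta$ is a right angle, so that $e^{R\vartheta J}=J$. On the range of $k_c$ the operator $U_c$ equals $J$, and on the range of $P_R$ it is the identity. Therefore

$$
U_c^\dagger(1-\tau_c)k_cU_c=\tau_ck_c,\qquad U_c^\dagger\,\tau_cP_{c,R}\,U_c=\tau_cP_{c,R}.
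$$

Thus $U^\dagger\hat H_\lambda U=H^*+\sum_c\phi_c$. The operator $\phi_c$ consists of the changes in the edge terms of zone $c$ and of the rotated part of $\lambda V$ in that zone.

*The edge terms.* Write an edge term of $P_s$, with $s\le R$, as $Y^\dagger Y$, where $Y=D_j$ or $Y=(2m_i)^{1/2}\nu_i$. It commutes with $J$ and with all other $P_{s'}$. Conjugation by $U_c$ therefore replaces $\|Yu\|^2$ by $\|Y'u\|^2$, where

$$
Y'=Ye^{-\vartheta P_s\otimes J},\qquad \|(Y'-Y)u\|\le\vartheta\,\|YP_su\| .
$$

Let $\Lambda_s=P_{s-1}-P_{s+1}$. Since $YP_{s+1}=0$, we have $YP_s=YP_s\Lambda_s$. The projector $\Lambda_s$ commutes with $Y^\dagger Y$, so (10) gives

$$
\|D_jP_su\|\le\|D_ju\|+4q^{-1/2}\|\Lambda_su\| .
$$

For the edge sites we simply use $\|\nu_iP_su\|\le\|\Lambda_su\|$. By (9), $\sum_{s=1}^R\Lambda_s\le2\mathcal N\le H_c^*/g$. Summing over all edge terms of the zone, we obtain

$$
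\sum_Y\|(Y'-Y)u\|^2\le\vartheta^2\Big(2+\frac{128/q+16m}{g}\Big)\langle u,H_c^*u\rangle\le\delta^2\langle u,H_c^*u\rangle . \tag{13}
$$

The last inequality holds if $C_2$ is large enough. By the Cauchy–Schwarz inequality, the edge terms contribute at most $(2\delta+\delta^2)H_c^*$ to $\pm\phi_c$.

*The remaining term.* Equation (13) also shows that $U_c^\dagger\big(2\sum_{i\in\text{zone}}m_i\nu_i\big)U_c\le(1+\delta)^2H_c^*$. Using this in (8) and adding the edge terms gives

$$
\pm\phi_c\le7\delta\,H_c^*+\frac{16\,m\ell}{q\delta}.
$$

The last term, divided by $g$, is at most an absolute constant times (7). We can therefore arrange that $\pm\phi_c\le\alpha_0(H_c^*+g)$.

Lemma 1 now shows that $\hat H_\lambda$ has a unique ground state and a gap of at least $\gamma_0g$, for every $\lambda\in[0,1]$. At $\lambda=0$ this ground state is the product of $\omega$'s with all $\tau_c=0$. The $\tau_c$ are conserved, so by continuity they stay zero up to $\lambda=1$. In that sector $\hat H_1=\tilde H$, which proves Theorem 1. ∎

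**Intermediate region at large $\Delta$**

We turn to Theorem 2. Let $M\mathcal E(h)$ be the ground-state energy of $\tilde H$, and put $X=mq^3$ and $y=h/m$. The product states of Section 2 have energy per site at most $[(m+h)e^{-\theta}+(m-h)e^\theta]/q$. Minimizing over $\theta$ gives

$$
\mathcal E(h)\le\frac{2m}{q}\sqrt{1-y^2},\qquad |y|\le1 . \tag{14}
$$

We show that this bound is asymptotically exact for small $X$ and large $q$.

**Lemma 2.** *Let $q\ge2$, $0<X\le16$ and $|y|\le1-\varepsilon$. Then for large $M$,*

$$
0\le\sqrt{1-y^2}-\frac{q\,\mathcal E(h)}{2m}\le C_\varepsilon\,\xi,\qquad \xi=X^{1/4}+q^{-1}. \tag{15}
$$

*Proof.* Let $\psi$ be a normalized ground state. Let $\rho_e$ and $\rho_o$ be its mean defect densities on the even and odd sites, and put

$$
\kappa=\frac1M\sum_j\langle k_j\rangle,\qquad \Gamma=\frac1M\sum_j\operatorname{Re}\langle b_jb_{j+1}\rangle .
$$

Then $\mathcal E=\kappa+(m+h)\rho_e+(m-h)\rho_o$, and (14) implies

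$$
\kappa\le2Xq^{-4},\qquad \rho_e+\rho_o\le\frac{2}{\varepsilon q}. \tag{16}
$$

Taking the expectation of $q^{1/2}D_j$ and averaging over $j$ gives

$$
q\Gamma\ge1-\rho_e-\rho_o-\sqrt{q\kappa}. \tag{17}
$$

We next bound $\Gamma$ from above, by moving the two operators in $b_jb_{j+1}$ apart.

Let $\Sigma_z$ project onto the antisymmetric state of the sites $z$ and $z+2$. In components on the sites $z,z+1,z+2$,

$$
\begin{aligned}
\psi_{100}-\psi_{001}&=q^{1/2}\big[(D_{z+1}\psi)_{100}-(D_z\psi)_{001}\big],\\
\psi_{110}-\psi_{011}&=q^{-1/2}\big[(D_{z+1}\psi)_{000}-(D_z\psi)_{000}\big].
\end{aligned}
$$

It follows that

$$
\|\Sigma_z\psi\|^2\le q\,\langle k_z+k_{z+1}\rangle . \tag{18}
$$

We also need an elementary bound. Let $w_i$ be real numbers on a set of sites with defect number $N$. The Cauchy–Schwarz inequality and $[b_i,b_i^\dagger]\le1$ give

$$
\Big\|\sum_iw_ib_i\psi\Big\|^2,\ \ \Big\|\sum_iw_ib_i^\dagger\psi\Big\|^2\ \le\ \big(\langle N\rangle+1\big)\sum_iw_i^2 . \tag{19}
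$$

Take an interval of $2r\le M$ sites. Let $I'$ be the sublattice containing its first site and $I''$ the other one. Denote their defect numbers by $N'$ and $N''$, and the sums of the $b_i$ over them by $F'$ and $F''$. By (19),

$$
|\langle F'F''\rangle|\le r\sqrt{(\langle N'\rangle+1)(\langle N''\rangle+1)} . \tag{20}
$$

Telescoping along $I''$ gives

$$
F'F''-r\sum_{i\in I'}b_ib_{i+1}=\sum_{z,\,z+2\in I''}Q_z\,(b_{z+2}-b_z),\qquad Q_z=\sum_{i\in I'}w_{iz}b_i , \tag{21}
$$

with $|w_{iz}|\le r$.

The operator $t_z=b_{z+2}-b_z$ is odd under the exchange of its two sites, so $t_z=t_z\Sigma_z+\Sigma_zt_z$. It has norm at most 2, and $Q_z$ commutes with both $t_z$ and $\Sigma_z$. Hence (19) gives

$$
|\langle Q_zt_z\rangle|\le4r^{3/2}\sqrt{\langle N'\rangle+1}\;\|\Sigma_z\psi\| .
$$

Sum this over $z$ using (18), and then average (20) and (21) over the $M$ positions of the interval. With the Cauchy–Schwarz inequality at both steps, we obtain

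$$
\Gamma\le\sqrt{(\rho_e+r^{-1})(\rho_o+r^{-1})}+4r\sqrt{2q\kappa\,(\rho_e+\rho_o+r^{-1})}. \tag{22}
$$

Choose $r=\lceil qX^{-1/4}\rceil$. By (16), the last term of (22) is at most $C_\varepsilon X^{1/4}/q$. Comparison with (17) yields

$$
q\sqrt{(\rho_e+r^{-1})(\rho_o+r^{-1})}\ge1-C_\varepsilon\xi .
$$

Finally, the inequality between arithmetic and geometric means gives

$$
\mathcal E\ge2\sqrt{m^2-h^2}\,\sqrt{(\rho_e+r^{-1})(\rho_o+r^{-1})}-\frac{2m}{r}.
$$

Since $q/r\le X^{1/4}$, this proves (15). ∎

*Proof of Theorem 2.* For bounded $x$ and large $h_s$, the definitions and (4) give

$$
q=2h_s\big(1+O(h_s^{-2})\big),\qquad m=h_F\big(1+O(h_s^{-2})\big),\qquad X=8x\big(1+O(h_s^{-2})\big). \tag{23}
$$

So Lemma 2 applies, and we use it with $\varepsilon/2$ in place of $\varepsilon$.

We have $\tilde H(h)=\tilde H(0)-2hS_z$. Using a ground state at $h$ as a trial state at $h\pm m\sigma$ gives

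$$
\mathcal E(h\pm m\sigma)\le\mathcal E(h)\mp2m\sigma\,\frac{\langle S_z\rangle}{M} .
$$

Take $\sigma=\varepsilon\sqrt\xi/4$ and apply (15) at the three fields. The result is

$$
\frac{q\langle S_z\rangle}{M}=\frac{y}{\sqrt{1-y^2}}+O_\varepsilon\big(\sqrt\xi\,\big).
$$

Together with (23), this is Theorem 2. ∎

*Proof of the Corollary.* The first bound in (6) is Theorem 1 with $\varepsilon$ a constant multiple of $x^{-1/10}$.

For the second bound we may assume $h_c>0$. The fields at which the sector $n=0$ contains a ground state form the interval $[-h_c,h_c]$. Apply Theorem 2 to such a state at $h=\min(h_c,h_F/2)$, and use $h_c\le2h$.

It remains to show that $h_c/h_F$ stays away from 1 when $x$ is bounded. By Lemma 2 there is an absolute constant $X_0>0$ such that $\mathcal E(0)\ge m/q$ for $X\le X_0$ and large $q$. At fixed $q$ the operator $\tilde H$ increases with $m$. So for every $X$,

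$$
\mathcal E(0)\ge\frac mq\,\min\Big(1,\frac{X_0}{X}\Big).
$$

If $h_c>0$, a ground state at $h_c$ has $S_z=0$, so $\mathcal E(h_c)\ge\mathcal E(0)$. Equation (14) then gives

$$
2\sqrt{1-h_c^2/m^2}\ge\min(1,X_0/X).
$$

By (23), this keeps $h_c/h_F$ away from 1. ∎

## 4. Conclusions

At $h=0$ the chain has a unique gapped ground state whenever

$$
0\le\Delta\le\sqrt{1+h_s^2}-Ch_s^{-3},
$$

while at $\Delta=\sqrt{1+h_s^2}$ the ground state is degenerate. The antiferromagnetic boundary, estimated numerically in Refs. [3,5,6], therefore obeys

$$
\Delta_c(h_s)=h_s+\frac1{2h_s}+O(h_s^{-3}).
$$

The narrowing of the massless window observed in Ref. [5] is thus at least as fast as $h_s^{-3}$.

For $h\ne0$ the antiferromagnetic surface stays close to the saturation surface (2) exactly when $h_Fh_s^3$ is large. When $h_Fh_s^3$ is small, the plateau is a vanishing fraction of the range below saturation. The magnetization then follows the explicit curve of Theorem 2, with slope $1/(2h_sh_F)$ at the origin. The power 3 is therefore optimal for the plateau. We have not optimized the powers $1/10$ and $1/8$ or evaluated the constants.

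Theorem 2 shows that the plateau is narrow for small $x$, but not that the gap vanishes. We expect the Kosterlitz–Thouless transition at $h=0$ to occur at a finite nonzero limiting value of $x$, and this is not proved here. The weak-field threshold $\Delta=\sqrt2/2$ and the sine-Gordon mass ratios of Ref. [3] are also outside the reach of the present method.
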